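\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\title[Commensurability classes, torsion and diameter]{Commensurability classes, torsion and diameter of hyperbolic manifolds: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thmnew}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innerthmrep}{Theorem}
\newenvironment{thmrep}[1]
  {\renewcommand\theinnerthmrep{#1}\innerthmrep}
  {\endinnerthmrep}

\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
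\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
Petri showed that in each dimension $n\geq 3$ the number of commensurability classes of closed hyperbolic manifolds grows doubly exponentially with the diameter, and that homological torsion grows at most that fast. We give short proofs of both theorems from textbook results. For the lower bound we glue four arithmetic blocks along a tree and recover the tree from traces. Both upper bounds come from the translates of a single large ball.
\end{abstract}

\maketitle

\section{Introduction}

A bound on the diameter of a closed hyperbolic manifold restricts its topology, even in dimension $3$, where a bound on the volume leaves infinitely many possibilities. Petri \cite{Pet} proved two quantitative theorems of this kind. The purpose of this note is to simplify their proofs, together with the proofs of the research results on which they rest.

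\subsection{Results}
Write $NC^{\diam}_n(d)$ for the number of commensurability classes that contain a closed hyperbolic $n$-manifold of diameter at most $d$. The following are Theorems 1 and 2 of \cite{Pet}.

\begin{thmnew}\label{thm_count}
Fix $n\geq 3$. There are constants $0<a<b$ such that every sufficiently large $d$ satisfies
\[ a\cdot d\leq \log\log NC^{\diam}_n(d)\leq b\cdot d. \]
\end{thmnew}

\begin{thmnew}\label{thm_torsion}
Fix $n\geq 2$. There is a constant $C>0$ such that, whenever $M$ is a closed hyperbolic $n$-manifold and $0\leq i\leq n$,
\[ \log\log\card{H_i(M,\ZZ)_{\mathrm{tors}}}\leq C\cdot\diam(M). \]
\end{thmnew}

Here $\log\log 1=-\infty$. Beyond basic topology and hyperbolic geometry, we use four classical facts, all stated in Section \ref{sec_background}. The lower bound needs only the standard construction of uniform lattices from quadratic forms. The upper bounds need the existence of a thick point, the nerve lemma and, for Theorem \ref{thm_count}, Mostow rigidity. All four already underlie the earlier proofs.

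\subsection{Non-commensurable manifolds}
The lower bound in \cite{Pet} uses the manifolds of Gelander and Levit \cite{GelLev}, who extended constructions of Gromov and Piatetski-Shapiro \cite{GroPia} and of Raimbault \cite{Rai}. These manifolds consist of pieces of six pairwise non-commensurable arithmetic manifolds, glued along Schreier graphs. Producing the pieces involves strong approximation, Bass--Serre theory and local invariants of quadratic forms. Distinguishing the glued manifolds involves Zariski density and a commensurability criterion for arithmetic groups. To count those of small diameter, Petri adds the subgroup growth of free groups, the diameter of random regular graphs and the contiguity of two random graph models.

We keep the idea of gluing arithmetic pieces along a graph, and the idea from \cite{Rai,GelLev} of following a path in a common cover. However, we need none of the tools just listed. The reason is that we never try to recognize the pieces, which may well come from commensurable lattices. We recognize the hypersurfaces between them instead: each carries a field of traces, which a one-line computation identifies. Mila \cite{Mila} obtained these fields as the trace fields of entire glued manifolds, and our gluing maps are of the kind he calls canonical. We apply the invariant to one hypersurface at a time.

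The geometric input is Lemma \ref{lem_overlap}, a linear version of a Zariski density lemma from \cite[Lemma 3.2]{Rai} and \cite{Seven}, which we prove by a maximum principle. Finally, our graphs are trees, so their number and their diameters are evident. Trees would not give the sharp count by volume of \cite{GelLev}, but they suffice for Theorem \ref{thm_count}.

\subsection{Diameter and complexity}
The upper bound in Theorem \ref{thm_count} is due to Young \cite{You}. In dimension $3$, he bounds the injectivity radius from below using Reznikov's estimate on Margulis tubes, and takes the nerve of a cover of the manifold by tiny balls. Petri proves Theorem \ref{thm_torsion} by applying to this nerve a torsion bound for complexes of bounded degree from \cite{BadGelSau}.

We cover $\HH^n$ by the translates of one large ball, so that short geodesics play no role. This device is classical: it is a variant of the Rips complex, and its $2$-skeleton gives Macbeath's presentation \cite{Mac}. Besson, Courtois, Gallot and Sambusetti \cite[Section 2.1]{BCGS} count groups with that presentation, just as we do. The determinant estimate in Section \ref{sec_torsion} is Gabber's argument \cite[Lemma 1]{Sou}. We make no effort to optimize constants, and Young's value of $b$ is better than ours.

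\section{Background material}\label{sec_background}

All manifolds are connected. Let
\[ q(x)=-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2, \]
and let $\langle\cdot,\cdot\rangle$ be the associated bilinear form. We use the model $\HH^n=\{q=-1,\ x_0>0\}$, so that the isometry group $G$ of $\HH^n$ is a subgroup of $\GL_{n+1}(\RR)$.

\subsection{Lattices}
Recall that in a torsion-free uniform lattice of $G$ every non-trivial element is loxodromic, and two such elements with a common fixed point at infinity have the same axis. We will use Mostow rigidity \cite{Mos}:

\begin{thm}\label{thm_mostow}
Closed hyperbolic manifolds of dimension $n\geq3$ with isomorphic fundamental groups are isometric.
\end{thm}

Our supply of lattices is the standard one \cite{BorHar,MosTam}. The last assertion below is Minkowski's lemma.

\begin{thm}\label{thm_arithm}
For every positive integer $t$, the matrices in $\GL_{n+1}(\ZZ[\sqrt2])$ that preserve
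\[ -\sqrt2\,x_0^2+x_1^2+\dots+x_{n-1}^2+t\,x_n^2 \]
form a uniform lattice in the real orthogonal group of this form. For every integer $m\geq3$, its subgroup of matrices congruent to $1$ modulo $m$ is torsion-free.
\end{thm}

\subsection{The diameter and the nerve lemma}
The next statement is a case of the Kazhdan--Margulis theorem \cite{KazMar}. It says that the thick part is not empty.

\begin{thm}\label{thm_thick}
For each $n\geq2$ there is an $\varepsilon>0$ such that every closed hyperbolic $n$-manifold has a point where the injectivity radius is at least $\varepsilon$.
\end{thm}

We also need the nerve lemma \cite[Corollary 4G.3]{Hat}: a paracompact space is homotopy equivalent to the nerve of any open cover whose non-empty finite intersections are contractible. Together, these give a small model of a manifold of small diameter.

\begin{lem}\label{lem_complex}
For each $n\geq2$ there is a $K>0$ with the following property. Every closed hyperbolic $n$-manifold $M$ of diameter at most $d$ is homotopy equivalent to a CW complex that has at most $e^{iKd}$ cells of dimension $i$ for each $i\geq 0$, and in which each cell is a simplex whose faces are attached to cells by affine isomorphisms.
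\end{lem}

\begin{proof}
Write $M=\Gamma\backslash\HH^n$ and let $o\in\HH^n$ lie above a point given by Theorem \ref{thm_thick}. Note that $d\geq\varepsilon$. Put
\[ S=\{\gamma\in\Gamma;\ \dist(o,\gamma o)<4d\}. \]
The open balls $B(\gamma o,\varepsilon)$, $\gamma\in S$, are disjoint and lie in $B(o,5d)$, which has volume $O(e^{5(n-1)d})$. Since $d\geq\varepsilon$, this gives $\card{S}\leq e^{Kd}$ with $K=K(n)$.

The convex sets $B(\gamma o,2d)$, $\gamma\in\Gamma$, cover $\HH^n$, so their nerve $Y$ is contractible. Its vertex set is $\Gamma$, and $\Gamma$ acts on it by left multiplication. An element that preserves a simplex permutes a finite subset of $\Gamma$, so it has finite order and is trivial. Hence $\Gamma\backslash Y$ is a $K(\Gamma,1)$, with one cell for each orbit of simplices, and so it is homotopy equivalent to $M$. Every orbit of $i$-simplices contains a simplex $\{1,\gamma_1,\dots,\gamma_i\}$ with all $\gamma_j\in S$, so there are at most $\card{S}^i$ such orbits.
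\end{proof}

\section{Counting}

Throughout this section $n\geq3$ and $k=\QQ(\sqrt2)$.

\subsection{Overlapping tiles}
A \emph{wall system} is a locally finite family of pairwise disjoint hyperplanes in $\HH^n$, called its \emph{walls}. Its \emph{tiles} are the closures of the components of the complement of the walls.

\begin{lem}\label{lem_overlap}
Let a torsion-free uniform lattice $\Gamma<G$ preserve two wall systems, possibly equal. Let $C$ be a tile of the first and $C'$ a tile of the second, and suppose that their interiors meet. Then $\Delta=\Stab_\Gamma(C)\cap\Stab_\Gamma(C')$ acts cocompactly on $C\cap C'$ and spans the real vector space $\Mat_{n+1}(\RR)$.
\end{lem}

\begin{proof}
Choose a compact set $F$ with $\Gamma F=\HH^n$. Only finitely many tiles meet $F$, and the pair $(\gamma^{-1}C,\gamma^{-1}C')$ determines the coset $\Delta\gamma$. So the $\gamma\in\Gamma$ for which $\gamma F$ meets $C\cap C'$ lie in finitely many such cosets. This proves cocompactness.

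We claim that $\Delta$ preserves no proper non-empty totally geodesic subspace of $\HH^n$. Otherwise, the orthogonal complement of that subspace is a non-zero $\Delta$-invariant subspace of $\RR^{n+1}$ on which $q$ is positive definite. Let $\pi$ be the orthogonal projection onto it. The function $f(x)=q(\pi x)$ is $\Delta$-invariant and $C\cap C'$ has interior points, so $f$ attains a positive maximum on $C\cap C'$, say at $p$. Near $p$, the set $C\cap C'$ is bounded by at most two walls through $p$. Since $n\geq3$, some geodesic through $p$ lies in all of these, and hence stays in $C\cap C'$ near $p$. At unit speed it satisfies $\ddot x=x$, so at $p$ we have
\[ \ddot f=2q(\pi\dot x)+2q(\pi x)>0. \]
This is impossible at a maximum, which proves the claim.

In particular $\Delta$ is non-trivial. It fixes no point at infinity, since it would then preserve an axis. So for every null vector $\xi\neq0$, the span of $\Delta\xi$ contains two independent null vectors and therefore meets $\HH^n$. By the claim, this span is $\RR^{n+1}$.

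Now take $\gamma\in\Delta\setminus\{1\}$, with null eigenvectors $\xi,\eta$ for the eigenvalues $\lambda>1$ and $\lambda^{-1}$. As $j\to\infty$, the matrices $\lambda^{-j}\gamma^j$ converge to a non-zero multiple of the map $x\mapsto\langle x,\eta\rangle\xi$. The span of $\Delta$ is closed and is stable under multiplication by $\Delta$ on either side. It thus contains the maps $x\mapsto\langle x,\beta\eta\rangle\alpha\xi$ for all $\alpha,\beta\in\Delta$. These span $\Mat_{n+1}(\RR)$, because $\Delta\xi$ and $\Delta\eta$ both span $\RR^{n+1}$.
\end{proof}

\subsection{The building blocks}
For $t\in\{1,3,5,15\}$ put $\delta_t=\diag(1,\dots,1,\sqrt t)$ and
\begin{gather*}
A_t=\delta_t\Mat_{n+1}(k)\,\delta_t^{-1},\qquad R_t=\delta_t\Mat_{n+1}(\ZZ[\sqrt2])\,\delta_t^{-1},\\
\Gamma_t(m)=G\cap(1+mR_t).
\end{gather*}
The form in Theorem \ref{thm_arithm} is $q\circ\delta_t$. So for $m\geq3$ the group $\Gamma_t(m)$ is a torsion-free uniform lattice, normal in $\Gamma_t(1)$. It preserves orientation, as its determinants are $1$ modulo $m$.

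A matrix lies in $A_t$ precisely when its $(i,j)$ entry lies in $k\sqrt t$ if exactly one of $i,j$ equals $n$, and in $k$ otherwise. Writing $\tr(A,A')=\{\tr(aa');\ a\in A,\ a'\in A'\}$, we get
\begin{equation}\label{eq_trace}
\tr(A_s,A_t)=k+k\sqrt{st}=k(\sqrt{st}).
\end{equation}

Let $H\subset\HH^n$ be the hyperplane $x_n=0$ and let $\rho=\diag(1,\dots,1,-1)\in\Gamma_t(1)$ be the reflection in $H$. The hyperplanes $\gamma H$, $\gamma\in\Gamma_t(3)$, form a wall system, by a standard argument (compare \cite{Mil}). They are locally finite because their reflections lie in the discrete group $\Gamma_t(1)$. And if $\gamma H$ meets $H$, then $\gamma\rho\gamma^{-1}\rho\in\Gamma_t(3)$ fixes a point, so it is trivial and $\gamma H=H$.

Pick a tile $C_t$ of this system. It has at least three walls: a region bounded by one or two disjoint hyperplanes contains arbitrarily large balls, whereas all of $\HH^n$ lies within bounded distance of $\Gamma_t(3)H$. The reflections in three such walls are distinct elements of $R_t$, so they are distinct modulo $mR_t$ for large $m$. Then no two of them are conjugate under $\Gamma_t(m)$, so the three walls lie in different $\Gamma_t(m)$-orbits. Fix a multiple $m$ of $3$ that is this large for all four values of $t$, and set
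\[ \Delta_t=\Stab_{\Gamma_t(m)}(C_t),\qquad B_t=\Delta_t\backslash C_t. \]
The \emph{block} $B_t$ is an orientable hyperbolic manifold with totally geodesic boundary, and it is compact by Lemma \ref{lem_overlap}. It has at least three boundary components. We name three of them $\partial_3$, $\partial_5$ and $\partial_{15}$.

An element of $G$ that preserves $H$ is block diagonal with last entry $\pm1$, so it commutes with $\delta_t$. If it lies in $\Gamma_t(m)$, that entry is $1$. Hence $\Pi=\Stab_{\Gamma_t(m)}(H)$ does not depend on $t$ and preserves each side of $H$. Put $\Sigma=\Pi\backslash H$. For each boundary component of $B_t$, choose $\gamma\in\Gamma_t(3)$ such that $\gamma H$ is a wall of $C_t$ above it. The stabilizer of this wall in $\Gamma_t(m)$ is $\gamma\Pi\gamma^{-1}$, which preserves its sides and so lies in $\Delta_t$. Thus $\gamma$ induces an isometry from $\Sigma$ onto the component. We call it the \emph{marking} of the component.

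\subsection{Gluing along a tree}
Consider the group
\[ W=\langle r_3,r_5,r_{15}\mid r_3^2,\,r_5^2,\,r_{15}^2\rangle, \]
whose Cayley graph is the trivalent tree. It will be convenient to write $r_1$ for its identity element. Let $W_h$ be the set of elements of length at most $h$. The set $\{1,3,5,15\}$ is a group under multiplication modulo squares, and we let $\tau$ be the homomorphism from $W$ to this group with $\tau(r_c)=c$.

Let $h\geq1$ and let $T$ be any set with
\[ W_h\subset T\subset W_{h+1}. \]
It spans a finite subtree. Take a copy of $B_{\tau(w)}$ for each $w\in T$. For each edge $\{w,wr_c\}$ of the subtree, glue the components $\partial_c$ of the two blocks by means of their markings. The result is connected and orientable and has non-empty totally geodesic boundary. Its double $M_T$ is a closed orientable hyperbolic $n$-manifold.

Let $D$ be the largest diameter of the four blocks. Two points in the same half of $M_T$ are joined through at most $2h+3$ blocks, and the two halves meet. So
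\begin{equation}\label{eq_diam}
\diam(M_T)\leq(4h+6)D.
\end{equation}

Under any locally isometric covering $\HH^n\to M_T$, the boundaries of the blocks lift to a wall system. Each tile $C$ covers a block. The \emph{position} of $C$ is the element of $T$ that indexes this block, in whichever half it lies. Let $A(C)$ be the $k$-linear span of the stabilizer of $C$ in the deck group.

\begin{lem}\label{lem_label}
Each $A(C)$ is conjugate to $\Mat_{n+1}(k)$. If $C$ and $C'$ are equal or adjacent tiles, with positions $w$ and $wr_c$ where $c\in\{1,3,5,15\}$, then
\[ \tr(A(C),A(C'))=k(\sqrt c). \]
\end{lem}

\begin{proof}
Put $s=\tau(w)$ and $t=\tau(wr_c)$, and let $P$ be a wall of $C$. Both $C$ and $C_s$ are universal covers of $B_s$, so some $g\in G$ maps $C_s$ to $C$ compatibly with the covering maps. The stabilizer of $C$ is then $g\Delta_sg^{-1}$. By Lemma \ref{lem_overlap}, $\Delta_s$ contains $(n+1)^2$ linearly independent matrices, which must form a $k$-basis of $A_s$. So $A(C)=gA_sg^{-1}$. This proves the first assertion and settles the case $C=C'$.

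After changing $g$ by an element of $\Delta_s$, we have $P=g\gamma H$, where $\gamma\in\Gamma_s(3)$ is one of the elements chosen for the markings. Put $u=g\gamma$. As $\gamma$ is a unit of $A_s$, we have $A(C)=uA_su^{-1}$. Moreover, $u:H\to P$ is a lift of the marking $\Sigma\to M_T$.

If $C'$ is the tile on the other side of $P$, we obtain $u'$ in the same way, with $A(C')=u'A_tu'^{-1}$. All gluings, including the doubling, respect the markings. So $u$ and $u'$ map $H$ onto $P$ and lift the same embedding of $\Sigma$. Therefore $u^{-1}u'$ agrees on $H$ with an element of $\Pi$. It thus lies in $\Pi\cup\Pi\rho$ and is a unit of $A_t$. Hence $A(C')=uA_tu^{-1}$, and \eqref{eq_trace} gives $\tr(A(C),A(C'))=k(\sqrt{st})=k(\sqrt c)$.
\end{proof}

\begin{prp}\label{prp_noncomm}
For fixed $h$, each commensurability class contains $M_T$ for at most four sets $T$.
\end{prp}

\begin{proof}
Suppose that $\Gamma\backslash\HH^n$ is a finite cover of both $M_T$ and $M_{T'}$. This gives two $\Gamma$-invariant wall systems. Call a point \emph{generic} if it lies on no wall of either. A generic point $p$ lies in one tile $C$ of the first system and one tile $C'$ of the second. Denote their positions by $w(p)\in T$ and $w'(p)\in T'$. By Lemma \ref{lem_overlap}, $A(C)\cap A(C')$ contains $(n+1)^2$ linearly independent matrices. Both spaces have dimension $(n+1)^2$ over $k$, so they are equal. We write $A(p)=A(C)=A(C')$.

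The geodesic segment between two generic points contains finitely many non-generic points. Let $p_-$ and $p_+$ lie just before and just after one of them. Then
\[ w(p_+)=w(p_-)\,r_c\quad\text{and}\quad w'(p_+)=w'(p_-)\,r_{c'} \]
for some $c,c'\in\{1,3,5,15\}$. Lemma \ref{lem_label}, applied to each system, gives
\[ k(\sqrt c)=\tr(A(p_-),A(p_+))=k(\sqrt{c'}). \]
None of $3$, $5$, $15$ is a square in $k$, so $c=c'$. It follows that $v=w'(p)\,w(p)^{-1}$ is the same for all generic $p$. Every tile contains generic points, so $T'=vT$.

Finally, $vW_h\subset W_{h+1}$ forces $v\in W_1$, and $W_1$ has four elements.
\end{proof}

\subsection{The number of classes}
It remains to count.

\begin{thmrep}{\ref{thm_count}}
Fix $n\geq 3$. There are constants $0<a<b$ such that every sufficiently large $d$ satisfies
\[ a\cdot d\leq \log\log NC^{\diam}_n(d)\leq b\cdot d. \]
\end{thmrep}

\begin{proof}
The group $W$ has $3\cdot2^h$ elements of length $h+1$, so there are $2^{3\cdot2^h}$ choices of $T$. Take the largest $h$ with $(4h+6)D\leq d$. By \eqref{eq_diam} and Proposition \ref{prp_noncomm},
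\[ NC^{\diam}_n(d)\geq \tfrac14\cdot 2^{3\cdot2^h}\geq 2^{2^h}. \]
This gives the lower bound for any $0<a<\log(2)/(4D)$.

For the upper bound put $N=e^{Kd}$. The complex in Lemma \ref{lem_complex} has one vertex, at most $N$ edges and triangular $2$-cells. So the fundamental group of a closed hyperbolic $n$-manifold of diameter at most $d$ has a presentation with at most $N$ generators and with relators of length three. There are at most $N\cdot2^{(2N)^3}$ such presentations. By Theorem \ref{thm_mostow} this number bounds $NC^{\diam}_n(d)$, so any $b>3K$ will do.
\end{proof}

\section{Torsion}\label{sec_torsion}

The second theorem needs nothing from the previous section.

\begin{thmrep}{\ref{thm_torsion}}
Fix $n\geq 2$. There is a constant $C>0$ such that, whenever $M$ is a closed hyperbolic $n$-manifold and $0\leq i\leq n$,
\[ \log\log\card{H_i(M,\ZZ)_{\mathrm{tors}}}\leq C\cdot\diam(M). \]
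\end{thmrep}

\begin{proof}
Take the complex of Lemma \ref{lem_complex} with $d=\diam(M)$. Let $\partial$ be the matrix of its boundary map from $(i+1)$-chains to $i$-chains. Its rank $r$ is at most $e^{iKd}$, and each of its columns has $\ell^1$-norm at most $i+2$.

The group $H_i(M,\ZZ)$ is a subgroup of the cokernel of $\partial$. By the Smith normal form, the order of the torsion subgroup of this cokernel is the greatest common divisor of the $r\times r$ minors of $\partial$. A determinant is bounded in absolute value by the product of the $\ell^1$-norms of its columns. Hence
\[ \log\card{H_i(M,\ZZ)_{\mathrm{tors}}}\leq r\log(i+2)\leq e^{nKd}\log(n+2). \]
Since $d\geq\varepsilon$ by Theorem \ref{thm_thick}, we can take $C=nK+\varepsilon^{-1}\log\log(n+2)$.
\end{proof}

\end{document}
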